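\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\title[Rigidity for Anosov endomorphisms on $\T^d$]{Anosov endomorphisms on the $d$-torus:\\ Deck transformations and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37C15; Secondary: 37D20.}
\keywords{Smooth conjugacy, Anosov endomorphisms, Non-invertible dynamics.}

\begin{document}

\begin{abstract}
We study topological conjugacies between smooth non-invertible Anosov endomorphisms of $\T^d$. If the maps are special and their linearization has no invertible factor, the conjugacy is smooth along the stable leaves. No restriction on the dimension, the spectrum or the distance to the linear map is needed, and the condition on the linearization is necessary. If the maps are not special, are irreducible and have one-dimensional stable bundle, the conjugacy is a smooth diffeomorphism, with no hypothesis on periodic data. This covers all non-special Anosov endomorphisms of $\T^2$. We also give sharp conditions under which periodic Jacobians determine the smooth class of an irreducible special map.
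\end{abstract}

\maketitle

\section{Introduction}

This paper is about rigidity of Anosov endomorphisms: we ask when a topological conjugacy between two of them has to be smooth. Throughout, conjugacies are homotopic to the identity, stable bundles are non-trivial, and \emph{smooth} means $C^\infty$.

For Anosov diffeomorphisms, the eigenvalues at periodic points are obstructions to smoothness. They are the only obstructions on $\T^2$, but not in higher dimensions \cite{dlL}. For recent progress near and at linear models, see \cite{KS,W}.

For a non-invertible map, the unstable direction at a point may depend on the chosen past orbit. The map is \emph{special} if this never happens. On tori, the special maps are exactly those conjugate to their linearization \cite{Su,MT}.

Cantarino and Var\~ao \cite[Theorem A]{CV} proved that a conjugacy between Anosov endomorphisms of $\T^2$ is smooth if both Lyapunov exponents agree at corresponding periodic points; see also \cite{Mi}. Part of this hypothesis is now known to be automatic. An, Gan, Gu and Shi \cite{AGGS} considered a special map $f$ whose linearization $A$ is non-invertible and \emph{irreducible}, meaning that its characteristic polynomial is irreducible over $\mathbb Q$. They showed that the conjugacy to $A$ is $C^{1+}$ along stable leaves in two cases: when $\dim E^s=1$, and when $f$ is $C^1$-close to $A$ and the stable eigenvalues of $A$ are real with distinct moduli. Gu and Shi \cite{GS} extended the first case to conjugacies between non-special maps. They also proved that on $\T^2$ the conjugacy is smooth if the periodic Jacobians agree. Extensions to nilmanifolds and to derived-from-Anosov maps, again with one stable direction, are in \cite{GL,GX}.

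Our first result removes the restrictions on dimension, spectrum and closeness. Call $A$ \emph{totally non-invertible} if its characteristic polynomial has no non-constant monic factor in $\Z[t]$ with constant term $\pm1$. Every irreducible non-invertible $A$ has this property.

\begin{maintheorem}\label{A}
Let $A$ be a hyperbolic linear endomorphism of $\T^d$.
\begin{enumerate}
\item Suppose that $A$ is totally non-invertible, and let $f$ be a smooth special Anosov endomorphism with linearization $A$. Then the conjugacy between $f$ and $A$ restricts to a smooth diffeomorphism on every stable leaf, with uniform bounds. In particular, $Df^n|_{E^s(p)}$ is similar to $A^n|_{E^s_A}$ whenever $f^n(p)=p$.
\item If $A$ is not totally non-invertible, both conclusions fail for some special $f$ arbitrarily $C^\infty$-close to $A$.
\end{enumerate}
\end{maintheorem}

Next we turn to non-special maps. The introduction of \cite{CV} asks for two such maps of $\T^2$ related by a conjugacy that is not $C^1$. We show that there are none, so the hypothesis on exponents in \cite[Theorem A]{CV} and the hypothesis on Jacobians in \cite{GS} can both be dropped for non-special maps. As in \cite{GS}, put $r_*=r$ if $r\notin\mathbb N$, and $r_*=r-\varepsilon$ with arbitrary $\varepsilon>0$ if $r\in\mathbb N$.

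\begin{maintheorem}\label{B}
Let $f,g$ be smooth Anosov endomorphisms of $\T^d$ with irreducible linearization and $\dim E^s=1$. If $f$ is not special, then every conjugacy between $f$ and $g$ is a smooth diffeomorphism. If $d=2$ and $f,g$ are only $C^r$, $r>1$, it is a $C^{r_*}$ diffeomorphism.
\end{maintheorem}

Irreducibility is automatic on $\T^2$ and cannot be omitted for $d\ge3$. By \cite[Theorem 1.1]{GS}, two homotopic non-invertible $C^r$ Anosov endomorphisms of $\T^2$ are conjugate if and only if their stable exponents agree at corresponding periodic points. Combining the two results gives the following.

\begin{corollary}
Let $f,g$ be homotopic $C^r$ Anosov endomorphisms of $\T^2$, $r>1$, with $f$ not special. If their stable exponents agree at corresponding periodic points, then they are $C^{r_*}$ conjugate. In particular, their unstable exponents agree too.
\end{corollary}

For special maps the unstable data are a real obstruction. Our last result extends the special case of the theorems of \cite{CV,GS} to all dimensions. Write $Jf=|\det Df|$.

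\begin{maintheorem}\label{C}
Let $f,g$ be smooth special Anosov endomorphisms of $\T^d$ with irreducible non-invertible linearization. Let $h$ be a conjugacy with $Jf^n(p)=Jg^n(h(p))$ whenever $f^n(p)=p$. Assume that $\dim E^u=1$, or that $\frac1n\log Jf^n(p)$ is not the same for all periodic points. Then $h$ is a smooth diffeomorphism.
\end{maintheorem}

The statement is false in the excluded case, as we show in Section \ref{sC}. By Theorem \ref{A}, the hypothesis on Jacobians is equivalent to equality of the sums of the unstable exponents.

One case is not settled here.

\smallskip
\noindent\textbf{Question:} Does Theorem \ref{B} hold when $\dim E^s\ge2$?
\smallskip

Our proof uses that unstable leaves are hypersurfaces. Two of them can then cross, and their holonomies are $C^1$.

\subsection{Structure of the paper and comments on the results}

Section \ref{sP} collects the background. All three proofs use the deck transformations of the coverings $f^n$. These are smooth, and every conjugacy respects them.

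In Section \ref{sA} we bound their derivatives along stable leaves by an inequality of Lasota--Yorke type, and recover the conjugacy by averaging them as in Herman's formula \cite{H}. The inequality rests on the same comparison of rates as de la Llave's bootstrap \cite[\S6]{dlL}. The idea of obtaining translations as limits of uniformly smooth maps goes back to Katok and Spatzier \cite{KaSp}. The method needs many derivatives, so it does not recover the $C^{1+\alpha}$ statements of \cite{AGGS}.

Sections \ref{sB} and \ref{sC} use \emph{matching functions}, that is, differentiable functions for $f$ and $g$ that correspond under $h$. This technique, together with the use of deck transformations to straighten their level sets, is due to Gogolev and Rodriguez Hertz \cite{GRH} for expanding maps. Theorem \ref{C} is the analogue of their result for irreducible expanding maps. In Theorem \ref{B} the matching functions are the projections along the different unstable foliations. There the deck transformations need not be equicontinuous, and we replace equicontinuity by a crossing argument.

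\section{Preliminary concepts}\label{sP}

\subsection{Lifts and conjugacies}

Let $f$ be an Anosov endomorphism of $\T^d$ and $F$ a lift to $\R^d$. The linearization $A$ is hyperbolic, with splitting $\R^d=E^s_A\oplus E^u_A$. Superscripts $s,u$ denote components in this splitting. Writing $T_v(x)=x+v$, we have $FT_m=T_{Am}F$ for $m\in\Z^d$.

\begin{proposition}[\cite{MP,P,AH,Su,MT}; see also {\cite[\S2]{AGGS}}]\label{basic}\
\begin{enumerate}
\item $F$ is an Anosov diffeomorphism with uniform constants. Its foliations $W^s,W^u$ are continuous, with leaves uniformly as regular as $f$. The foliation $W^s$ is $\Z^d$-invariant.
\item There is a unique homeomorphism $\Phi=\Phi_F$ of $\R^d$ with $\Phi F=A\Phi$ and $\Phi-\mathrm{Id}$ bounded. Both $\Phi$ and $\Phi^{-1}$ are uniformly continuous, and locally H\"older. The map $\Phi$ takes the leaves of $W^{s}$ and $W^u$ onto the cosets of $E^{s}_A$ and $E^u_A$.
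\item $f$ is special if and only if $W^u$ is $\Z^d$-invariant, and this holds if and only if $\Phi$ commutes with $\Z^d$.
\end{enumerate}
\end{proposition}

Given a conjugacy $h$ from $f$ to $g$, fix a lift $H$ and put $G=HFH^{-1}$. Then $G$ lifts $g$, the map $H$ commutes with $\Z^d$, and $\Phi_GH=\Phi_F$. So $H$ respects both foliations, and $g$ is special exactly when $f$ is. Objects written without an index refer to $F$. We set
\[
x\oplus v=\Phi^{-1}(\Phi(x)+v),\qquad \beta_m(x)=\Phi(x+m)-\Phi(x)-m .
\]
The next two lemmas are essentially in \cite[\S2.1]{AGGS}.

\begin{lemma}\label{beta}
We have $\beta_m(x)\in E^s_A$, and $\sup\{|\beta_m(x)|:x\in\R^d,\ m\in A^k\Z^d\}\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The $\beta_m$ are uniformly bounded, and $\beta_{A^km}(F^kx)=A^k\beta_m(x)$. Both claims follow.
\end{proof}

\begin{lemma}\label{dense}
Let $A$ be irreducible and let $L\neq0$ be an $A$-invariant subspace. Given $\varepsilon>0$ and $k$, there is $R$ with the following property. For all $x,y$ there are $v\in L$ with $|v|\le R$ and $m\in A^k\Z^d$ such that $|(x\oplus v)+m-y|<\varepsilon$.
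\end{lemma}

\begin{proof}
The closure of $L$ in $\T^d$ is an invariant subtorus, so it is $\T^d$. Applying $A^k$, we see that $L$ is dense in $\R^d/A^k\Z^d$. Hence a large ball of $L$ is as dense there as we wish. We may increase $k$, so the claim follows from Lemma \ref{beta} and the uniform continuity of $\Phi^{-1}$.
\end{proof}

We often combine this lemma with the following remark. If $D$ is an open unstable disk and $z\in D$, then $F^nD$ contains $F^nz\oplus\{v\in E^u_A:|v|\le R\}$ for all large $n$. The same holds for stable disks and $F^{-n}$.

\subsection{Deck transformations}

Let $\Gamma=\bigcup_{n\ge0}A^{-n}\Z^d$. For $\gamma\in A^{-n}\Z^d$ put
\[
\tau_\gamma=F^{-n}T_{A^n\gamma}F^n .
\]
This does not depend on $n$. It defines an action of $\Gamma$ by diffeomorphisms of $\R^d$ that extends the action of $\Z^d$. We have
\begin{equation}\label{deck}
F\tau_\gamma=\tau_{A\gamma}F,\qquad H\tau^F_\gamma=\tau^G_\gamma H,\qquad \Phi^u\circ\tau_\gamma=\Phi^u+\gamma^u ,
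\end{equation}
where the last identity comes from Lemma \ref{beta}. If $f$ is special, then $\tau_\gamma(x)=x\oplus\gamma$.

\begin{lemma}\label{Gamma}
If $A$ is totally non-invertible, then $\Gamma$ is dense in $\R^d$.
\end{lemma}

\begin{proof}
The annihilator of $\Gamma$ is $\Lambda=\bigcap_n(A^T)^n\Z^d$, and $A^T\Lambda=\Lambda$. If $\Lambda\ne0$, the characteristic polynomial of $A^T|_\Lambda$ divides that of $A$ and has constant term $\pm1$.
\end{proof}

\subsection{Regularity along leaves}

Let $W$ be $W^s$ or $W^u$. Parametrize the leaf near $x$ as a graph $e_x:B_{\delta_0}\to W(x)$ over its tangent space, with $e_x(0)=x$ and $\|De_x\|\le2$. Here $\delta_0$ and the bounds on all derivatives of $e_x$ are independent of $x$. A map $\sigma$ is \emph{uniformly smooth along $W$} if each derivative of positive order of $\sigma\circ e_x$ is bounded independently of $x$.

\begin{theorem}[Journ\'e \cite{J}]\label{journe}
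Let $r>1$ be a non-integer or $\infty$. Consider two continuous transverse foliations of complementary dimensions with uniformly $C^r$ leaves. A function that is uniformly $C^r$ along both is $C^r$, with local bounds depending only on these data.
\end{theorem}

\begin{theorem}[Liv\v sic; see {\cite[\S3]{CV}}, {\cite[\S2.4]{GS}}]\label{livsic}
Let $f$ be an Anosov endomorphism of $\T^d$. A H\"older function whose sum along every periodic orbit vanishes has the form $\xi\circ f-\xi$, with $\xi$ continuous on $\T^d$.
\end{theorem}

Let $a>0$ be continuous, with $\log a$ bounded and uniformly smooth along $W^u$. For $y\in W^u(x)$ put
\[
\rho_a(x,y)=\prod_{n\ge1}\frac{a(F^{-n}x)}{a(F^{-n}y)} .
\]
Since $F^{-1}$ contracts the leaves, this product is continuous in $(x,y)$ and smooth in $y$ along the leaf. Its leafwise derivatives are continuous, and bounded on leaf pieces of bounded size. We write $\rho=\rho_{JF}$.

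\section{Proof of Theorem \ref{A}}\label{sA}

Let $(P,Q,W)$ be either $(F,G,W^s)$ or $(F^{-1},G^{-1},W^u)$. Fix $c_0$, $\theta<1$ and $M\geq1$ with $\|DP^n|_{TW}\|\le c_0\theta^n$ and $\|DQ^{-1}\|\le M$. Given an integer $r$, a radius $\delta$ and a map $\sigma:\R^d\to\R^d$, put
\[
[\sigma]_x=\sup_{B_\delta}\|D^r(\sigma\circ e_x)\| ,
\]
with the value $\infty$ if $\sigma\circ e_x$ is not $C^r$ on $B_\delta$.

\begin{lemma}\label{LY}
Let $\omega$ be a modulus of continuity, and let $r\ge2$ satisfy $M\theta^r<1$. There is $N$ such that, for every sufficiently small $\delta$, some constant $K$ has the following property. If $\sigma'$ has modulus $\omega$ and $\sigma=Q^{-N}\sigma'P^N$, then
\[
[\sigma]_x\le\tfrac12[\sigma']_{P^Nx}+K\qquad\text{for all }x .
\]
\end{lemma}

\begin{proof}
Choose $N$ with $M^N(2c_0\theta^N)^r\le1/8$. The map $\phi=e_{P^Nx}^{-1}P^Ne_x$ has $\|D\phi\|\le2c_0\theta^N<1$, so it takes $B_\delta$ into itself. Put $u=\sigma'\circ e_{P^Nx}$, which we may assume to be $C^r$ with bounded derivatives on $B_\delta$. Then $\sigma\circ e_x=Q^{-N}\circ u\circ\phi$. Below, $C_N$ denotes constants independent of $x$, $\delta$ and $\sigma'$.

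On $B_\delta$ we have $|u-u(0)|\le\kappa:=\omega(2\delta)$, and we may assume $\kappa\le1$. Let $S=[\sigma']_{P^Nx}+\kappa\delta^{-r}$. The interpolation inequality on the unit ball, after rescaling, gives
\begin{equation}\label{interp}
\sup_{B_\delta}\|D^ju\|\le C(r)\,\kappa^{1-j/r}S^{j/r},\qquad1\le j\le r .
\end{equation}
Expand $D^r(Q^{-N}\circ u\circ\phi)$ by the chain rule. The term containing $D^ru$ has norm at most $M^N(2c_0\theta^N)^rS\le S/8$. Every other term is at most $C_N\prod_{i=1}^l\|D^{j_i}u\|$, where $1\le j_i<r$ and $\sum j_i\le r$. There are two cases.
\begin{itemize}
\item If $\sum j_i=r$, then $l\ge2$, and \eqref{interp} bounds the term by $C_N\kappa^{l-1}S\le C_N\kappa S$.
\item If $\sum j_i<r$, then \eqref{interp} bounds it by $C_N(1+S^{1-1/r})$.
\end{itemize}
Hence
\[
[\sigma]_x\le(\tfrac18+C_N\kappa)S+C_N(1+S^{1-1/r}).
\]
Take $\delta$ so small that $C_N\kappa\le1/8$. The last summand is at most $S/4$ plus a constant, and the lemma follows.
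\end{proof}

\begin{lemma}\label{average}
Let $f$ be special, $A$ totally non-invertible, and $W\in\{W^s,W^u\}$. Suppose that the maps $\tau_\gamma$ are uniformly smooth along $W$, with bounds independent of $\gamma$. Then $\Phi$ restricts to a diffeomorphism on each leaf of $W$, and $\Phi^{\pm1}$ are uniformly smooth along leaves.
\end{lemma}

\begin{proof}
The map $w=\Phi^{-1}-\mathrm{Id}$ is continuous and periodic, and $\tau_\gamma(x)-\gamma=\Phi(x)+w(\Phi(x)+\gamma)$. By Lemma \ref{Gamma}, the increasing finite groups $A^{-n}\Z^d/\Z^d$ equidistribute in $\T^d$. Therefore
\[
\frac1{|\det A|^n}\sum_{\gamma\in A^{-n}\Z^d/\Z^d}(\tau_\gamma-\gamma)\ \longrightarrow\ \Phi+\int_{\T^d}w
\]
uniformly. The averages obey the same leafwise bounds as the $\tau_\gamma$. By interpolation their leafwise derivatives converge uniformly. So $\Phi$ is uniformly smooth along $W$, and $D\Phi|_{TW}$ is continuous and periodic.

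Since $\Phi\circ\tau_\gamma=\Phi+\gamma$, the closed set where $D\Phi|_{TW}$ is singular is $\Gamma$-invariant. All $\Gamma$-orbits are dense, so this set is empty or equal to $\R^d$. The second alternative contradicts Sard's theorem, because $\Phi$ maps each leaf onto an affine subspace of the same dimension. Periodicity now gives the bounds for the inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) The maps $\tau_\gamma=\Phi^{-1}T_\gamma\Phi$ have a common modulus of continuity. Apply Lemma \ref{LY} with $P=Q=F$ and any large $r$. By \eqref{deck},
\[
[\tau_\gamma]_x\le\tfrac12[\tau_{A^N\gamma}]_{F^Nx}+K .
\]
For large $j$ we have $A^{jN}\gamma\in\Z^d$, so that $\tau_{A^{jN}\gamma}$ is a translation. Iterating the inequality $j$ times gives
\[
[\tau_\gamma]_x\le\sup_y\sup_{B_\delta}\|D^re_y\|+2K
\]
for all $\gamma$ and $x$. Lower derivatives are bounded by \eqref{interp}. Thus Lemma \ref{average} applies to $W^s$. Any conjugacy from $f$ to $A$ lifts to $\Phi$ plus a constant, so it has the asserted regularity. Differentiating it along the stable leaf of a periodic point gives the last claim.

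(2) Let $q\ne1$ be the largest monic factor of the characteristic polynomial with constant term $\pm1$. There is a rational invariant splitting $\R^d=V\oplus V'$ with $V=\ker q(A)$. The projection of $\Z^d$ to $V$ is a lattice $\Lambda$, and $A$ induces a hyperbolic automorphism of $V/\Lambda$. Perturb this automorphism, keeping $0$ fixed and changing the stable Jacobian there. Let $b$ be the lift of the perturbation that fixes $0$. Let $\Psi$ be the lifted conjugacy from $b$ to $A|_V$, so that $\Psi-\mathrm{Id}$ is $\Lambda$-periodic.

Then $F=b\times A|_{V'}$ descends to an Anosov endomorphism $f$ of $\T^d$. The map $\Phi=\Psi\times\mathrm{Id}$ commutes with $\Z^d$, so $f$ is special. Its stable Jacobian at $0$ differs from that of $A$.
\end{proof}

Lemma \ref{LY} also shows that smoothness spreads from a single disk. Here $f$ need not be special.

\begin{proposition}\label{spread}
Let $A$ be irreducible and $W\in\{W^s,W^u\}$. If $H$ is smooth on an open disk $D$ in one leaf of $W$, then $H$ is uniformly smooth along $W$.
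\end{proposition}

\begin{proof}
Apply Lemma \ref{LY} with $\sigma=\sigma'=H$ and any large $r$. Choose a disk $D'\Subset D$, and take $\delta$ so small that $[H]_z$ is bounded on $D'$, say by $K_0$. Then $[H]_x\le K_0+2K$ on $\bigcup_jP^{-jN}D'$.

Given $y$, Lemma \ref{dense} provides points $x_k$ in this union and $m_k\in A^k\Z^d$ with $x_k+m_k\to y$. The maps $e_{x_k}+m_k$ and $H\circ(e_{x_k}+m_k)=H\circ e_{x_k}+m_k$ are bounded in $C^r(B_\delta)$. Along a subsequence they converge in $C^{r-1}$ to $e$ and $H\circ e$, where $e$ is a graph parametrization of a disk through $y$. By Lemma \ref{beta}, this disk lies in $W(y)$. So $H$ is $C^{r-1}$ along $W$ near $y$, with bounds independent of $y$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sB}

We first isolate a lemma that is also used in Section \ref{sC}. It holds for any stable dimension.

\begin{lemma}\label{relation}
Suppose that the points with dense $\Gamma$-orbit are dense. Let $\sim$ be a closed equivalence relation on $\R^d$, invariant under $F^{\pm1}$ and $\Z^d$, whose classes lie in unstable leaves. Suppose that every point of some non-empty open set lies in a non-trivial connected subset of its class. Then there is an $A$-invariant subspace $0\ne L\subset E^u_A$ such that $x\sim x\oplus v$ for all $x\in\R^d$ and $v\in L$.
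\end{lemma}

\begin{proof}
The set $\Pi=\{v\in E^u_A:x\sim x\oplus v\text{ for all }x\}$ is a closed subgroup, and $A\Pi=\Pi$. Choose $x_0$ in the given open set with dense $\Gamma$-orbit, and suppose that $x_0\sim x_0\oplus v$ with $v\in E^u_A$.

The relation is $\Gamma$-invariant, so $\tau_\gamma x_0\sim\tau_\gamma(x_0\oplus v)$. In particular these two points lie in one unstable leaf. The last identity of \eqref{deck} then gives $\tau_\gamma(x_0\oplus v)=\tau_\gamma x_0\oplus v$. By density and closedness, $v\in\Pi$. So $\Pi$ contains a non-trivial connected set, and we take $L$ to be its identity component.
\end{proof}

From now on $f,g$ are as in Theorem \ref{B}.

\subsection{The stable direction}

Define $\pi=\pi^F:\R^d\to\R$ as the projection along $W^u$ onto the curve $W^s(\Phi^{-1}(0))$, followed by arclength. Define $\pi^G$ in the same way. Then $\pi^G\circ H=\eta\circ\pi^F$ for a homeomorphism $\eta$ of $\R$.

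Since $W^u$ has codimension one, its holonomies are $C^1$, and their derivatives are given by the usual infinite product; see \cite[Chapter 7]{Pe} and \cite[\S2]{CV}. In our notation this says that $\pi$ is a $C^1$ submersion and
\begin{equation}\label{conormal}
\|d\pi(y)\|=\|d\pi(x)\|\,\rho_a(x,y)\qquad\text{for }y\in W^u(x),
\end{equation}
where $a$ is the rate of contraction of $DF$ on $\R^d/E^u$. In particular, when $f$ is smooth, the covector $d\pi$ varies smoothly along each unstable leaf.

As $f$ is not special, there are $m_0\in\Z^d$ and a path $c(t)=x_0\oplus v(t)$, $0\le t\le1$, with $v(t)\in E^u_A$ and $v(0)=0$, such that
\begin{equation}\label{cross}
\Phi^s(c(0)+m_0)\ne\Phi^s(c(1)+m_0).
\end{equation}
The next lemma is due to Gu and Shi \cite{GS}. We include a short proof which, like theirs, uses paths along different unstable foliations.

\begin{lemma}\label{eta}
The map $\eta$ is a $C^1$ diffeomorphism.
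\end{lemma}

\begin{proof}
Let $S=W^s(x_0)$. Define $\sigma_t:S\to S$ by sliding along $W^u$ to $W^s(c(t))$, and then back to $S$ along the foliation $T_{-m_0}W^u$. Both $\sigma_t$ and $H\sigma_tH^{-1}$ are compositions of holonomies, so they are $C^1$ diffeomorphisms. By \eqref{cross}, the points $\sigma_t(x_0)$ cover an open interval $I\subset S$. Any point of $I$ is sent to any other by some $\sigma_{t'}\sigma_t^{-1}$.

The monotone map $H|_S$ has a finite derivative at some point of $I$, and hence at every point of $I$. This derivative is non-zero somewhere in $I$, and hence everywhere in $I$. Being of Baire class one, it is continuous at some point of $I$, and hence at all of them.

Let $\Omega$ be the set of $x$ such that $H|_{W^s(x)}$ is a $C^1$ diffeomorphism near $x$. It is non-empty and $\Z^d$-invariant. Moreover, $x\in\Omega$ if and only if $\eta$ is a $C^1$ diffeomorphism near $\pi(x)$. So $\Omega$ is open and is a union of unstable leaves. By Lemma \ref{dense} it meets every unstable leaf, and thus $\Omega=\R^d$.
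\end{proof}

Put $\pi_\gamma=\pi\circ\tau_\gamma$. These are our $C^1$ matching functions:
\begin{equation}\label{match}
\pi^G_\gamma\circ H=\eta\circ\pi^F_\gamma\qquad(\gamma\in\Gamma).
\end{equation}

\subsection{The matching functions give coordinates}

\begin{lemma}\label{transitive}
The points with dense $\Gamma$-orbit form a residual set.
\end{lemma}

\begin{proof}
By Baire's theorem, it suffices to show the following. For non-empty open sets $O_1,O_2$ there are $n\ge0$ and $m\in\Z^d$ such that $F^nO_1+m$ meets $F^nO_2$.

Identify $E^s_A$ with $\R$. Choose $y_0$ with $\Phi^s(y_0)$ strictly between the two values in \eqref{cross}. Fix $z_i\in O_i$, a small $\varepsilon$ and a large $k$, and let $R$ be given by Lemma \ref{dense} for $L=E^u_A$. For each $n$ we obtain points $x_i=F^nz_i\oplus v_i$, with $v_i\in E^u_A$ and $|v_i|\le R$, and vectors $m_i\in A^k\Z^d$, such that
\[
|x_1+m_1-x_0|<\varepsilon,\qquad|x_2+m_2-y_0|<\varepsilon .
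\]
Let $m=m_1+m_0-m_2$ and $y(t)=(x_1\oplus v(t))+m$. By Lemma \ref{beta} and uniform continuity, $y(t)+m_2$ is uniformly close to $c(t)+m_0$. Hence $\Phi(y(t))-\Phi(x_2)$ is uniformly close to $\Phi(c(t)+m_0)-\Phi(y_0)$. The errors are independent of $n$, and tend to zero as $\varepsilon\to0$ and $k\to\infty$.

So the stable component of $\Phi(y(t))-\Phi(x_2)$ changes sign, and vanishes at some $t_1$. Then $y(t_1)=x_2\oplus v'$, where $v'\in E^u_A$ is bounded independently of $n$. For large $n$ we therefore have $y(t_1)\in F^nO_2$ and $y(t_1)-m\in F^nO_1$.
\end{proof}

\begin{lemma}\label{rank}
There are $\gamma_1,\dots,\gamma_d\in\Gamma$ such that $d\pi_{\gamma_1},\dots,d\pi_{\gamma_d}$ are linearly independent at some point.
\end{lemma}

\begin{proof}
Let $l$ be the maximum over $x$ of the dimension of the span of all $d\pi_\gamma(x)$, and suppose that $l<d$. Write $x\sim y$ if $\pi_\gamma(x)=\pi_\gamma(y)$ for all $\gamma$. This relation is closed, it is invariant under $F^{\pm1}$ and $\Z^d$, and its classes lie in unstable leaves.

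On some open set, $l$ of the differentials are independent and span all the others. The common level sets of these $l$ functions are $C^1$ manifolds of dimension $d-l\ge1$, and every $\pi_\gamma$ is locally constant on them. So Lemma \ref{relation} applies and gives a subspace $L\ne0$.

Let $v\in L$ and $m\in\Z^d$. The points $x+m$ and $(x\oplus v)+m$ lie in one unstable leaf, which means that $\beta_m(x\oplus v)=\beta_m(x)$. Given $x$ and $y$, use Lemma \ref{dense} to choose $x_k\in x\oplus L$ and $m_k\in A^k\Z^d$ with $x_k+m_k\to y$. By Lemma \ref{beta},
\[
\beta_m(x_k+m_k)-\beta_m(x)=\beta_m(x_k+m_k)-\beta_m(x_k)=\beta_{m_k}(x_k+m)-\beta_{m_k}(x_k)\to0 .
\]
So each $\beta_m$ is constant. Then $m\mapsto\beta_m$ is additive and bounded, hence zero. This makes $f$ special, a contradiction.
\end{proof}

The functions $\pi_{\gamma_1},\dots,\pi_{\gamma_d}$ are thus $C^1$ coordinates on some open set $O$. By \eqref{match} and Lemma \ref{eta}, $H^{-1}$ is $C^1$ on $H(O)$. By Sard's theorem it has a regular point there. Let $U$ be the open set of points near which $H$ is a $C^1$ diffeomorphism. Then $U$ meets $O$, and it is invariant under $F^{\pm1}$, $\Z^d$ and $\Gamma$.

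\subsection{Higher regularity}

\begin{lemma}\label{jac}
If $x,y\in U$ lie in one unstable leaf, then
\[
JH(y)\,\rho^G(Hx,Hy)=JH(x)\,\rho^F(x,y).
\]
\end{lemma}

\begin{proof}
The chain rule gives
\[
\frac{JH(y)}{JH(x)}=\frac{JH(F^{-n}y)}{JH(F^{-n}x)}\prod_{j=1}^n\frac{JF(F^{-j}x)}{JF(F^{-j}y)}\cdot\frac{JG(G^{-j}Hy)}{JG(G^{-j}Hx)} .
\]
Let $B\Subset U$ be an open ball. Suppose that $F^{-n}x\in B+\Z^d$ for infinitely many $n$. Since $JH$ is continuous and periodic on $U$, the first factor tends to $1$ along these $n$, and the formula follows.

Such points $x$ form a residual set. Indeed, by Lemma \ref{dense}, the image of any stable disk under $F^{-n}$ meets $B+\Z^d$ for all large $n$. For a general pair $x,\,y=x\oplus v$, approximate $x$ by such points, keep $v$ fixed, and use continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume first that $f$ and $g$ are smooth. Work in a small coordinate box with closure in $O\cap U$. The level sets of each $\pi_{\gamma_l}$ are images of unstable leaves under $\tau_{\gamma_l}^{-1}$, so they are uniformly smooth in the box. The same is true of their intersections, which are transverse. By \eqref{match}, the corresponding statements hold for $G$ on the image of the box.

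Fix $i$. Let $C$ be a coordinate curve along which only $\pi_{\gamma_i}$ varies, and let $x\in C$. By \eqref{conormal}, the $(d-1)$-form
\[
\alpha^F=\bigwedge_{l\ne i}d\pi_{\gamma_l}
\]
varies smoothly along $C$. Pick $j\ne i$. The curve $\tau_{\gamma_j}C$ lies in $U$ and in one unstable leaf. Let $\nu^F$ be the pull-back by $\tau_{\gamma_j}$ of the $d$-form $\rho^F(\tau_{\gamma_j}x,\cdot)\,dx_1\wedge\dots\wedge dx_d$. It is defined along $C$ and varies smoothly there. The equation
\[
\iota_w\nu^F=\lambda^F(w)\,\alpha^F\qquad(w\in TC)
\]
defines a smooth non-vanishing $1$-form $\lambda^F$ on $C$. Define $\alpha^G,\nu^G,\lambda^G$ on $H(C)$ in the same way.

Along $C$, the form $H^*\alpha^G$ is a constant multiple of $\alpha^F$ by \eqref{match}. The form $H^*\nu^G$ is a constant multiple of $\nu^F$ by Lemma \ref{jac}. Hence $H^*\lambda^G$ is a constant multiple of $\lambda^F$. In other words, $H|_C$ is affine in the smooth parameters $\int\lambda^F$ and $\int\lambda^G$. All bounds are uniform over the box, so $H$ is uniformly smooth along each of the $d$ families of coordinate curves.

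Let $\mathcal N_k$ be the foliation of the box by common level sets of $\pi_{\gamma_{k+1}},\dots,\pi_{\gamma_d}$. Each leaf of $\mathcal N_k$ carries two transverse foliations, namely $\mathcal N_{k-1}$ and the $k$-th family of curves. By Theorem \ref{journe} and induction on $k$, the map $H$ is smooth on the box.

Proposition \ref{spread} now shows that $H$ is uniformly smooth along $W^s$ and along $W^u$. By Theorem \ref{journe}, it is smooth on $\R^d$. Exchanging $f$ and $g$ gives the same for $H^{-1}$.

Finally, let $d=2$ and let $f,g$ be $C^r$ with $r>1$. The proof that $U\neq\emptyset$ used only this regularity. Now the stable holonomies are $C^1$ as well. The projections along $W^u$ and $W^s$ form global $C^1$ coordinates, in which $H$ is a product $\eta\times\tilde\eta$. Every stable leaf meets $U$ by Lemma \ref{dense}, so $\tilde\eta$ is a $C^1$ diffeomorphism. Thus $h$ is a $C^1$ diffeomorphism.

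We finish as in \cite{CV,GS}. Let $D^u$ denote the norm of the derivative along $W^u$. The computation in Lemma \ref{jac} gives
\[
D^uH(y)\,\rho^G_{D^uG}(Hx,Hy)=D^uH(x)\,\rho^F_{D^uF}(x,y),
\]
where the two products are uniformly $C^{r-1}$ along leaves. So $H$ is uniformly $C^r$ along $W^u$. Reversing time gives the same along $W^s$. By Theorem \ref{journe}, $H$ is $C^{r_*}$, and so is $H^{-1}$.
\end{proof}

To see that irreducibility is needed, let $f_1$ be a non-special Anosov endomorphism of $\T^2$. Let $E,E'$ be expanding circle maps of degree two with different multipliers at their fixed points. Then $f_1\times E$ and $f_1\times E'$ are non-special, have $\dim E^s=1$, and are related by a conjugacy that is not a diffeomorphism.

\section{Proof of Theorem \ref{C}}\label{sC}

By Theorem \ref{A}, the map $H=\Phi_G^{-1}\Phi_F$ and its inverse are uniformly smooth along stable leaves. By Theorem \ref{journe}, it remains to prove the same along unstable leaves.

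\begin{lemma}\label{dichotomy}
Either $H^{-1}$ is smooth on some unstable disk, or $\log Jf$ is continuously cohomologous to a constant.
\end{lemma}

\begin{proof}
By Theorem \ref{livsic}, $\log Jf-\log Jg\circ h=\xi\circ f-\xi$ for a continuous $\xi$ on $\T^d$. Telescoping gives
\[
\log\rho^F(x,y)-\log\rho^G(Hx,Hy)=\xi(x)-\xi(y).
\]
The foliation $W^u$ is $\Z^d$-invariant. So for $y\in W^u(x)$, $n\ge0$ and $m\in\Z^d$ we may define
\[
\Delta_{n,m}(x,y)=\log\rho(F^nx+m,F^ny+m)-\log\rho(F^nx,F^ny).
\]
Since $\xi$ is periodic, $\Delta^F_{n,m}(x,y)=\Delta^G_{n,m}(Hx,Hy)$. The leafwise differential of $\Delta_{n,m}(x,\cdot)$ at $y$ does not depend on $x$, and it is continuous in $y\in\R^d$.

Suppose that these differentials span $E^u(y)^*$ at some $y$. Then finitely many of the functions are smooth coordinates on the leaf near $y$, and $H^{-1}$ is smooth on an unstable disk.

Otherwise, write $x\sim y$ if $y\in W^u(x)$ and all $\Delta_{n,m}(x,y)$ vanish. This is a closed $\Z^d$-invariant equivalence relation. It is invariant under $F^{\pm1}$, because $\Delta_{0,Am}(Fx,Fy)=\Delta_{0,m}(x,y)$. As in Lemma \ref{rank}, the classes contain manifolds of positive dimension through all points of the open set where the span has maximal dimension. All $\Gamma$-orbits are dense, so Lemma \ref{relation} gives a subspace $L\ne0$.

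Put $\varphi=\log JF\circ\Phi^{-1}$, a periodic H\"older function. The conclusion of Lemma \ref{relation} implies that, for $v\in L$, the function
\[
R(z,v)=\sum_{n\ge1}\big(\varphi(A^{-n}z)-\varphi(A^{-n}(z+v))\big)
\]
is $\Z^d$-periodic in $z$. Let $\varphi_n(z)$ be the average of $\varphi$ over the preimages of $z$ under $A^n$ in $\T^d$. Since $A$ is irreducible, these preimages are $C|\det A|^{-n/d}$-dense \cite[\S2.1]{AGGS}. They form a coset of a finite subgroup, so their Voronoi cells have equal volumes. Thus $\varphi_n\to\int\varphi$ uniformly and exponentially fast, and $\psi=\sum_{n\ge1}(\varphi_n-\int\varphi)$ is continuous.

Average $R(z+m,v)$ over representatives $m$ of $\Z^d/A^k\Z^d$, and let $k\to\infty$. This gives $R(z,v)=\psi(z)-\psi(z+v)$. We also have $R(Az,Av)=R(z,v)+\varphi(z)-\varphi(z+v)$. Together these show that $\psi\circ A-\psi-\varphi$ is invariant under translation by $L$. As $L$ is dense in $\T^d$, this function is constant.
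\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $\log Jf$ is not cohomologous to a constant. Then neither is $\log Jg$. Apply Lemma \ref{dichotomy} and Proposition \ref{spread} to $h$ and to $h^{-1}$. They show that $H^{\pm1}$ are uniformly smooth along unstable leaves, as required.

In the remaining case both $\log Jf$ and $\log Jg$ are cohomologous to constants, and $\dim E^u=1$ by hypothesis. By Theorem \ref{A}, the logarithm of the stable Jacobian of $f$ is also cohomologous to a constant. Hence
\[
\log D^uF=\chi+\zeta\circ F-\zeta ,
\]
with $\chi$ constant and $\zeta$ continuous and periodic. Telescoping gives $\zeta(x)-\zeta(y)=\log\rho_{D^uF}(x,y)$, so $\zeta$ is uniformly smooth along $W^u$.

The length element $e^{-\zeta}ds$ on unstable leaves is $\Z^d$-invariant, and $F$ multiplies it by $e^\chi$. So every $\tau_\gamma$ preserves it. The maps $\tau_\gamma$ are therefore uniformly smooth along $W^u$, with bounds independent of $\gamma$. By Lemma \ref{average}, $\Phi_F^{\pm1}$ are uniformly smooth along unstable leaves. The same holds for $\Phi_G^{\pm1}$, and hence for $H^{\pm1}$.
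\end{proof}

The excluded case does fail. Let $A$ be irreducible with $\dim E^u_A\ge2$. Then $A|_{E^u_A}$ is not scalar, so there is a traceless endomorphism $X$ of $E^u_A$ with $\operatorname{tr}(A|_{E^u_A}X)\ne0$. Take a divergence-free vector field on $\T^d$ that is tangent to $E^u_A$, vanishes at $0$, and has derivative $X$ along $E^u_A$ there. Let $\phi_t$ be its flow.

For small $t\ne0$, the map $f=A\circ\phi_t$ is Anosov. It is special, because it preserves and expands $E^u_A$. It is therefore conjugate to $A$, and $Jf\equiv|\det A|$. But $Df(0)$ and $A$ have different traces, so no conjugacy between them is a diffeomorphism.

\end{document}
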